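# Estabrook-Wahlquist Prolongations with Finitely Many Pseudopotentials for $u_{xy}=f(x,y;u)$

Claude

*Autonomous unpublished manuscript*

## I. Coverings of Finite Rank and the Realization Problem

A Lax pair or a Bäcklund transformation adjoins to a pde finitely many new variables, which are found by integrating ode's along a known solution. The prolongation method of Wahlquist and Estabrook,$^{1}$ in the geometric form given by Krasil'shchik and Vinogradov,$^{2}$ searches for all such extensions. We complete this search for the non-classical members of the family

$$u_{xy}=f(x,y;u),\qquad f_{uu}\not\equiv0, \tag{1.1}$$

with no bound on the number of new variables or on the derivatives of $u$ that may appear.

All functions are complex analytic and depend on finitely many variables. We work locally and pass freely to smaller open sets, so conclusions hold near generic points. Real-analytic equations are included by complexification.

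Coordinates on the prolonged equation are $x,y,u$, $p_k=\partial_x^ku$ and $q_k=\partial_y^ku$, with $p=p_1$, $q=q_1$ and $p_0=u$. The total derivatives are $D_x$ and $D_y$. A *covering of rank $m$* is a pair

$$\nabla_x=D_x+F,\qquad \nabla_y=D_y+G,\qquad [\nabla_x,\nabla_y]=0, \tag{1.2}$$

where $F$ and $G$ are vertical vector fields in pseudopotentials $w^1,\dots,w^m$, depending also on the jet coordinates. A gauge transformation is a jet-dependent change of the $w^i$.

A covering is *irreducible* if, on every open set, only constants are annihilated by both $\nabla_x$ and $\nabla_y$. Near a generic point any covering is a family of irreducible ones, obtained by fixing the values of such first integrals.$^{2,3}$ We write $dh=\nabla_xh\,dx+\nabla_yh\,dy$. A conservation law is a form $A\,dx+B\,dy$ with $\nabla_yA=\nabla_xB$. It is *local* if it does not involve the $w^i$.

Finley$^{4,5}$ applied this method to the Robinson-Trautman equation of Petrov type III,

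$$u_{xy}=\tfrac12(x+y)e^{-2u}, \tag{1.3}$$

hoping to generate new vacuum metrics. Within a first-order ansatz he found Kac's contragredient algebra $K_2$,$^{6}$ and argued that it grows too fast to be realized in finitely many variables. This leaves open other images of the full prolongation algebra, and all prolongations of higher order. Ifidon$^{7}$ later proposed an affine prolongation algebra for the same equation.

Earlier work on Eq. (1.1) treats Bäcklund transformations or pseudopotentials of prescribed low order,$^{8,9}$ or, for $f=f(u)$, higher symmetries$^{10}$ and characteristic Lie algebras.$^{11}$ Coverings of arbitrary order have been studied mainly for evolution equations, by Igonin and Manno.$^{3,12}$

We call Eq. (1.1) **classical** if, on some open set, a substitution $x\to\tilde x(x)$, $y\to\tilde y(y)$, $u\to\lambda u+s(x,y)$ brings $f$ to one of

$$e^u,\qquad e^u+e^{-u},\qquad e^u+e^{-2u}.$$

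These are the Liouville, sinh-Gordon and Tzitzéica equations. We will recognize them in the form

$$f=\sum_i\alpha_i(x)\beta_i(y)e^{a_iu},\qquad a_i\in\mathbb C\setminus\{0\},\qquad a_i/a_j\in\{-1,-2,-\tfrac12\}\ \ (i\ne j). \tag{1.4}$$

Such a sum has at most two terms, since among three exponents some ratio would be positive. A shift $s_1(x)+s_2(y)$ and new coordinates $\tilde x,\tilde y$ then normalize the coefficients.

**Theorem.** *Suppose Eq. (1.1) is not classical.*

*(a) Every irreducible covering, of any finite rank and any jet order, is gauge equivalent to $dw^i=\omega^i$, where the $\omega^i$ are the Noether currents of point symmetries given in Eqs. (4.7–4.8).*

*(b) Every matrix zero-curvature representation is gauge equivalent to $\sum N_i\omega^i$, with commuting constant matrices $N_i$.*

*(c) If a function $v$ on an irreducible covering satisfies $\nabla_x\nabla_yv=\tilde f(x,y;v)$ with $\tilde f_{vv}(x,y;v)\neq0$, then $v=\lambda u+s(x,y)$ with $\lambda$ constant.*

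The three classical equations have well-known Bäcklund transformations,$^{13}$ so the list of exceptions is exact. Eq. (1.3) is not classical. We will see that it has **exactly three** independent pseudopotentials, all of them ordinary potentials. It therefore has no non-abelian Lax pair and no Bäcklund self-transformation of finite rank beyond its point symmetries.

The main difficulty is the explicit dependence on $x$ and $y$. It destroys the scaling that grades the prolongation algebra when $f=f(u)$. We get around it by finding graded subalgebras within single fibers and testing them against a polynomial identity.

## II. Characteristic Integrals and the Reduction to First Order

From now on $f$ is not classical. Every statement has a mirror image under $x\leftrightarrow y$, which we use freely. We write $\partial_k=\partial/\partial p_k$ and $h_k=\partial_kh$. The *order* of $h$ is the largest $k\geq1$ with $h_k\ne0$, or zero if there is none. The basic commutators are

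$$[\partial_k,D_x]=\partial_{k-1}\quad(k\ge1),\qquad 
[\partial_k,D_y]=\sum_{j>k}\binom{j-1}{k}D_x^{\,j-1-k}(f_u)\,\partial_j\quad(k\ge0). \tag{2.1}$$

If $D_yh$ is free of the $q_k$, then $h$ is free of the $q_k$ and of $u$. For such $h$,

$$D_yh=\partial_yh+\chi_fh,\qquad \chi_g\equiv\sum_{j\ge1}D_x^{\,j-1}(g)\,\partial_j,\qquad \chi_gD_xh=D_x\chi_gh .$$

It is convenient to replace $p_2,p_3,\dots$ by the integrals of Liouville's equation, $t_j=D_x^j(p_2-\frac12p^2)$, $j\geq 0$. Then $D_xp=t_0+\frac12p^2$ and $\chi_{e^u}=e^u\partial/\partial p$. Let $\mathcal B$ denote the functions of $x$ and the $t_j$.

**Lemma 1.** *Suppose $-2a\notin\{0,1,2,\dots\}$. Then $D_x$ and $D_x+p$ raise the degree in $p$ of each nonzero element of $e^{au}\mathcal B[u,p]$ by exactly one. Suppose also that $H\in\mathcal B$ depends on some $t_j$, and that $g=\kappa(x,u)e^{au}$, with $\kappa$ polynomial in $u$, is not a constant multiple of $e^u$. Then $\chi_gH$ is a nonzero element of this space.*

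Indeed, $D_x$ sends a leading term $\gamma p^ie^{au}$ to $(\gamma_u+(a+\frac i2)\gamma)p^{i+1}e^{au}$, and for $D_x+p$ the number $a$ is replaced by $a+1$. Moreover $\chi_gH=\sum_jH_{t_j}D_x^j(D_x-p)g$. Here $(D_x-p)g=\{\kappa_x+p(\kappa_u+(a-1)\kappa)\}e^{au}\ne0$, so the nonzero terms of the sum have distinct degrees. ∎

We next make an observation that will be used twice. *Suppose $D_ys=f_u$, where $s$ has order $j$, and suppose all solutions of $D_yh=0$ of order at most $j$ are functions of $x$. Then*

$$f=k(x,y)e^{\alpha(x)u}+c(x,y). \tag{2.2}$$

Since $f_{uu}\ne0$, we have $j\ge1$, and Eq. (2.1) gives $D_ys_j=0$. Thus $s_j=\alpha(x)\ne0$. If $j\ge2$, then $D_ys_{j-1}=-\alpha f_u$. In that case $\alpha s+s_{j-1}$ is annihilated by $D_y$ and has $p_j$-derivative $\alpha^2$, which is impossible. So $s=\alpha p+r(x,y)$ and $f_u=\alpha f+r_y$, which gives Eq. (2.2).

**Lemma 2.** *On an irreducible covering, including that of rank zero, every solution of $\nabla_yh=0$ is a function of $x$.*

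Begin with rank zero. Let $h$ be a solution of least order $n\ge1$, over all open sets. Eq. (2.1) gives $D_yh_n=0$ and $D_yh_{n-1}=-f_uh_n$. Hence $n\ge2$, and $s=-h_{n-1}/h_n$ solves $D_ys=f_u$. Using $h$ as a coordinate in place of $p_n$, and then fixing its value, we obtain such an $s$ of order less than $n$. So Eq. (2.2) holds, and a shift of $u$ removes $c$.

Now $\chi_fh$ is $e^{\alpha u}$ times a polynomial in $u$, whose coefficient of $u^{n-1}$ is $k(\alpha')^{n-1}h_n$. It follows that $\partial_yh=0$ and that $\alpha$ is constant. Normalize so that $\alpha=1$ and $k(x,y_0)=1$. The equation at $y_0$ says that $h\in\mathcal B$. Lemma 1, applied at the other values of $y$, then makes $k$ independent of $x$. This is Liouville's equation, which was excluded.

For rank $m$, suppose $x,h^1,\dots,h^r$ are functionally independent solutions. Truncate the jet coordinates at $p_n$ and $q_M$, with $n$ and $M$ large. The $h^i$ are then annihilated by $\partial/\partial q_M$ and by the truncated $\nabla_y$.

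By the rank-zero case and the Frobenius theorem, the brackets of the projections of these two fields span $\ker dx$ on the truncated jet space. So a combination of the differentials of the $h^i$ that vanishes on vertical vectors is a multiple of $dx$. This forces $r\le m$.

If $h$ were a solution other than a function of $x$, the solutions $\nabla_x^jh$ would therefore obey a relation $\nabla_x^rh=R(x,h,\dots,\nabla_x^{r-1}h)$, with $r\geq1$ and independent arguments. A first integral of this ode would contradict irreducibility. ∎

Call a vertical field that commutes with both $\nabla_x$ and $\nabla_y$ a *gauge symmetry*.

**Lemma 3.** *If an irreducible covering has a nonzero vertical field $E$ commuting with $\nabla_y$, then it has a nonzero gauge symmetry.*

The fields $E^{(j)}=(\mathrm{ad}\,\nabla_x)^jE$ all commute with $\nabla_y$. Take the first relation $E^{(r)}=\sum_{j<r}c_jE^{(j)}$ with function coefficients. Then $\nabla_yc_j=0$, so $c_j=c_j(x)$. Solving a linear ode now gives a nonzero combination $\sum_{j<r}\gamma_j(x)E^{(j)}$ that commutes with $\nabla_x$ also. ∎

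We now lower the order by gauge transformations, as Igonin and Manno do for evolution equations.$^{12}$ Say that a covering has *type* $(n,n')$, with $n,n'\ge1$, if $F$ involves only $p_{\le n},q_{<n'}$ and $G$ involves only $p_{<n},q_{\le n'}$, besides $x,y,u,w$. Every covering has some type.

The zero-curvature condition is $D_xG-D_yF+[F,G]=0$, and $D_xG$ is affine in $p_n$. Differentiating twice gives

$$[\nabla_y,\partial_n^2F]=0. \tag{2.3}$$

Suppose $n\ge2$ and $\partial_n^2F=0$. Choose new fiber coordinates annihilated by $\partial_{n-1}+\partial_nF$ and depending only on $x,y,u,w,p_{<n},q_{<n'}$. The new $F$ is free of $p_n$, and zero curvature then gives $\partial_{n-1}G=0$. The type has dropped to $(n-1,n')$.

Consider an irreducible covering of positive rank with no gauge symmetry on any open set. By Lemma 3 and Eq. (2.3), it reduces to type $(1,1)$, with $F$ affine in $p$ and $G$ affine in $q$. On functions of $x,y,u,w$ we then have

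$$\nabla_x=X+pU,\qquad \nabla_y=Y+qU',$$

where $X,Y,U,U'$ are lifts of $\partial_x,\partial_y,\partial_u,\partial_u$. Zero curvature becomes

$$[X,U']=[U,Y]=[U,U']=0,\qquad [X,Y]=fZ,\qquad Z\equiv U-U'. \tag{2.4}$$

If $Z=0$, then $X,Y,U$ commute and have $m$ first integrals. So we may assume that $Z$ vanishes nowhere. The symmetric prolongation of Ref. 4 is of the form (2.4). Here, however, the form has been **derived** and not assumed.

## III. Contragredient Algebras and the Standard Identity

Vector fields in $m$ variables satisfy a standard identity,$^{14}$

$$S(v_0;v_1,\dots,v_N)\equiv\sum_\sigma\mathrm{sgn}\,\sigma\;(\mathrm{ad}\,v_{\sigma(N)})\cdots(\mathrm{ad}\,v_{\sigma(1)})\,v_0=0,\qquad N=(m+1)^2. \tag{3.1}$$

To see this, note that every term carries $N$ derivatives in all. By antisymmetry, $v_1,\dots,v_N$ must enter through distinct derivatives of components. Only $m$ of these have order zero, and only $m^2$ have order one. So at least $2N-2m-m^2>N$ derivatives would be needed.

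We test this identity by lowering, in the manner of Kac.$^{6}$ Let $T$ be an operator on a vector space $V$, and let $\mathcal L$ be the free Lie algebra on $V$. Adjoin an element $Z$ with $[Z,v]=Tv$. For $\varphi\in V^*$, let $\delta_\varphi:\mathcal L\to\mathcal L\oplus\mathbb CZ$ be the derivation with $\delta_\varphi v=\varphi(v)Z$.

For $\ell\in\mathcal L$ of degree $d$, we have $\delta_{\varphi_1}\cdots\delta_{\varphi_d}\ell=\langle\varphi_1\otimes\dots\otimes\varphi_d,\Delta\ell\rangle Z$ for a tensor $\Delta\ell\in V^{\otimes d}$. Call $\ell$ *null* if $\Delta\ell=0$. Call $(V,T)$ *small* if all values of $S$ on homogeneous elements are null.

The map $\Delta$ commutes with linear maps that intertwine $T$, and it is polynomial in $T$. Smallness therefore passes to invariant subspaces, to quotients and, in finite dimensions, to limits of $T$.

**Lemma 4.** *Let $\pi$ map $V$ linearly into a Lie algebra containing an element $Z$ with $[Z,\pi v]=\pi Tv$, and let Eq. (3.1) hold on the subalgebra generated by $\pi V$. Let $\mathfrak c$ be a subspace that commutes with $\pi V$ and does not contain $Z$. Suppose that each $\varphi$ in some family of functionals has an element $F_\varphi$ with*

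$$[\pi v,F_\varphi]\equiv\varphi(v)Z \pmod{\mathfrak c}.$$

*If the common kernel $V'$ of the family is $T$-invariant, then $V/V'$ is small.*

In degrees two and higher, $[\pi\ell,F_\varphi]=\pi\delta_\varphi\ell$. In degree one, $\pi v=0$ implies $\varphi(v)=0$. So $\pi\ell=0$ implies that $\Delta\ell$ is annihilated by all products of functionals from the family. These products separate the points of $(V/V')^{\otimes d}$. ∎

**Lemma 5.** *Let $(V,T)$ be small. Then each vector is annihilated by a nonzero polynomial in $T$. If $T$ is invertible on a two-dimensional invariant subspace, the ratio of its two eigenvalues there is $-1$, $-2$ or $-\frac12$.*

Consider independent eigenvectors $v_0,\dots,v_N$ with eigenvalues $\lambda_0,\dots,\lambda_N$. Lower $S(v_0;v_1,\dots,v_N)$ by the dual functionals, in the order $N,N-1,\dots,0$. The result is $\Pi(\lambda)Z$, where

$$\Pi(\lambda)=\sum_\sigma\mathrm{sgn}\,\sigma\prod_{i=1}^N\Big(\lambda_0+\sum_{1\le j<i,\ \sigma^{-1}(j)<\sigma^{-1}(i)}\lambda_j\Big). \tag{3.2}$$

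The monomial $\lambda_0\lambda_1\cdots\lambda_{N-1}$ arises only from the identity permutation, so $\Pi\not\equiv0$. A free $\mathbb C[T]$-module has quotients with arbitrary distinct eigenvalues. This proves the first claim.

For the second claim we may pass to a limit and take $T=\mathrm{diag}(a,b)$. We use the algebra with generators $e_1,e_2,f_1,f_2,Z$ and relations

$$[e_i,f_j]=\delta_{ij}Z,\quad [Z,e_1]=ae_1,\quad [Z,e_2]=be_2,\quad [Z,f_1]=-af_1,\quad [Z,f_2]=-bf_2 .$$

By Kac's triangular decomposition,$^{6}$ it is the direct sum of the free algebra on the $f_i$, the line $\mathbb CZ$, and the free algebra on the $e_i$. The case $a=b$ leads to $K_2$. The ideal generated by null elements lies in the positive part, by the Poincaré-Birkhoff-Witt theorem. After dividing by it we still have $Z\neq0$, and Eq. (3.1) holds on the positive part.

Put $I_i=(\mathrm{ad}\,e_1)^ie_2$ and $J_i=(\mathrm{ad}\,f_1)^if_2$. Then

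$$[I_i,f_1]=\mu_iI_{i-1},\qquad \mu_i=i\big(b+\tfrac12(i-1)a\big).$$

The grading gives $[I_i,J_j]=0$ for $|i-j|\ge2$, as well as $[I_i,J_i]=c_iZ$ and $[I_i,J_{i-1}]=d_ie_1$, with $c_0=1$ and $d_1=-a$. Bracketing $[I_{i+1},J_{i-1}]$ and $[I_i,J_{i-1}]$ with $f_1$ gives $d_{i+1}=\mu_{i+1}d_i$ and $c_i=\mu_ic_{i-1}-d_i$. Therefore

$$c_i=(b+ia)\,\mu_2\cdots\mu_i\qquad(i\ge1).$$

Unless $2b/a$ is a negative integer, every $c_i$ is nonzero. Lemma 4 then shows that the span of $I_0,I_2,I_4,\dots$ is small. So $\Pi$ vanishes on all tuples of distinct members of the infinite set $\{b+2ia\}$, which is impossible. Hence $2b/a$, and likewise $2a/b$, is a negative integer. Their product is 4, and the claim follows. ∎

We can now return to Eq. (2.4).

**Proposition 6.** *Every irreducible covering of positive rank has a nonzero gauge symmetry on some open set.*

Suppose not, and use the form (2.4). Let $\mathcal V$ be the space of functions $g(x,y,u)$ for which there is a vertical field $E_g$, depending on $x,y,u,w$, with

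$$[U',E_g]=0,\qquad [E_g,Y]=gZ. \tag{3.3}$$

By Lemma 3, $E_g$ is unique. The Jacobi identity gives $E_{f_u}=[U,X]$ and $E_{g_u}=[U,E_g]=[Z,E_g]$. It also gives

$$[[E_h,E_g],Y]=hE_{g_u}-gE_{h_u},\qquad [[X,E_g],Y]=g_xZ+fE_{g_u}-gE_{f_u}.$$

Let $b(x,y)\in\mathcal V$ be independent of $u$, and let $\partial_y\hat b=b$. Since $[\hat bE_g,Y]=\hat bgZ-bE_g$, we obtain further members of $\mathcal V$:

$$E_{\hat bg_u}=[E_b,E_g]+\hat bE_{g_u},\qquad E_{b_x-\hat bf_u}=[X,E_b]-\hat bE_{f_u}, \tag{3.4}$$

$$E_{g_x}=[X-E_f,E_g]\qquad\text{provided }f\in\mathcal V. \tag{3.5}$$

In what follows $T=\partial_u$, and $\pi g$ is the restriction of $E_g$ to one fiber, where Eq. (3.1) holds.

**Dependence on $u$.** For $l\ge1$ the fields $Y_l=(\mathrm{ad}\,U')^lY$ are vertical, and $[E_g,Y_l]=(\partial_u^lg)Z$. Lemma 4, with $\mathfrak c=0$, shows that the span of the $u$-derivatives of $f_{uu}(x_0,y_0;u)$ is small, for each $(x_0,y_0)$. By Lemma 5 this function satisfies a linear ode in $u$ with constant coefficients.

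A bound on the order of that ode is the vanishing of a Wronskian. By Baire's theorem, one bound holds on an open set. After shrinking,

$$f=\sum_i\kappa_i(x,y,u)\,e^{a_i(x,y)u}+f^0(x,y,u), \tag{3.6}$$

with $\kappa_i$ and $f^0$ polynomial in $u$, and the $a_i$ distinct and nonzero.

**The case with exponentials.** Let $V\subset\mathcal V$ be a $\partial_u$-invariant space over $\mathbb C$ whose members satisfy a common equation $g=\sum_{l=1}^Lc_l(x,y)\partial_u^lg$. We claim that its restriction to $x=x_0$, regarded as a space of functions of **both** $y$ and $u$, is small.

The field $Y'=Y-\sum c_lY_l$ commutes with every $E_g$, $g\in V$. Since $[Z,E_g]=E_{g_u}$, so do the vertical fields $(\mathrm{ad}\,Y')^iZ$ for $i\ge1$. Modulo the centralizer $\mathfrak c$ of $\pi V$, we therefore have

$$[E_g,(\mathrm{ad}\,Y')^jY_l]\equiv(\partial_y^j\partial_u^lg)\,Z,\qquad j\ge0,\ l\ge1 .$$

If $V$ has a nonzero restriction, choose a fiber over $x=x_0$ on which some $g_{uu}\ne0$. Then $Z\notin\mathfrak c$, because $[[Z,E_g],Y_1]=g_{uu}Z$. The common kernel of these functionals consists of the $g$ that vanish at $x=x_0$. Lemma 4 proves the claim.

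Apply it first to the span of the $\partial_u^lf$ with $l$ large. By Lemma 5, $a_i(x_0,y)$ takes only finitely many values, so $a_i$ is independent of $y$. By the mirror argument it is constant.

Polynomials in $\partial_u$ now separate the terms of Eq. (3.6). So $\mathcal V$ contains $f^0_u$ and each $\kappa_ie^{a_iu}$. The claim and Lemma 5 restrict the ratios $a_i/a_j$ as in Eq. (1.4). They also exclude the ratio 1, which has two consequences:

- each $\kappa_i$ is independent of $u$;
- whenever $\kappa(x,y)e^{a_iu}\in\mathcal V$, the quotient $\kappa/\kappa_i$ is independent of $y$.

If $f^0_u\ne0$, some $u$-derivative $b(x,y)\ne0$ of $f^0$ lies in $\mathcal V$. Eq. (3.4) then puts $\hat b\kappa_ie^{a_iu}$ in $\mathcal V$, contradicting the second consequence. So $f^0$ is independent of $u$, and we remove it by a shift.

Now $f\in\mathcal V$, and Eq. (3.5) shows that $\partial_x\kappa_i/\kappa_i$ is independent of $y$. Thus $f$ has the form (1.4), which was excluded.

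**The polynomial case.** Let $f$ have degree $d\ge2$ in $u$. Put $k=\partial_u^df$, $g_1=\partial_u^{d-1}f$ and $K=\int_{y_0}^yk\,dy$. The first of Eqs. (3.4), with $g=g_1$, shows inductively that every $K^nk$ lies in $\mathcal V$.

For each $j\ge2$ there is also a $g_j\in\mathcal V$ with $\partial_ug_j=K^{j-1}k$. It comes from Eqs. (3.4) with $\hat b=K^{j-1}$. If $d\geq3$, use the first equation with $g=\partial_u^{d-2}f$; if $d=2$, use the second. Define

$$L_j=E_{g_j},\qquad W_0=Z,\qquad W_n=E_{nK^{n-1}k}+K^nZ .$$

Each $W_n$ commutes with $Z$, and Eq. (3.4) gives $[W_n,L_j]=E_{K^{n+j-1}k}$. On a fiber over $y=y_0$ this reads

$$[W_n,L_j]=\frac{W_{n+j}}{n+j}. \tag{3.7}$$

The identity $S(Z;L_{j_1},\dots,L_{j_N})=0$ becomes

$$\Big(\sum_\sigma\mathrm{sgn}\,\sigma\prod_{i=1}^N\frac1{j_{\sigma(1)}+\dots+j_{\sigma(i)}}\Big)W_{j_1+\dots+j_N}=0 .$$

Take $j_i=M^{i-1}$ with $M$ large. The identity permutation then dominates the sum. Hence $W_n=0$ over $y_0$, for an $n$ that does not depend on $y_0$.

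Now set $Z_0=Z$ and $Z_{i+1}=[Z_i,L_1]$. These fields do not depend on the choice of $y_0$, and by Eq. (3.7) they equal $W_i/i!$ over each $y_0$. So they all commute with $Z$, and $Z_n$ vanishes identically.

We have $Z_1=E_k$, and induction gives $[Z_i,Y]=kZ_{i-1}$ for $i\geq1$. Descending from $Z_n=0$ yields $Z=0$. This contradiction proves Proposition 6. ∎

## IV. Conservation Laws and Towers of Potentials

Proposition 6 will build every covering from successive quadratures, so we must find all conservation laws, local or not. The first step is to exclude higher symmetries. For $f=f(u)$ this is the theorem of Zhiber and Shabat.$^{10}$ We include a proof with variable coefficients, since its intermediate equations are needed again below.

Suppose that a local function $s$ satisfies

$$D_ys=f_{uu}\,p+\mu(x,y,u). \tag{4.1}$$

If $s$ has order $j\ge2$, then $s_j$ is a function of $x$, by Lemma 2. If $j\ge3$, then $D_y(-s_{j-1}/s_j)=f_u$, and Eq. (2.2) holds.

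Otherwise $s=\alpha(x)p_2+r(x,y,p)$. Two $p$-derivatives of Eq. (4.1) give $r_{ypp}+fr_{ppp}=0$. So $r=\frac12\beta(x)p^2+\gamma(x,y)p+\delta(x,y)$, and

$$f_{uu}=\alpha(x)f_u+\beta(x)f+\gamma_y,\qquad \mu=\alpha f_x+\gamma f+\delta_y. \tag{4.2}$$

In either case $f$ has the form (3.6), **with exponents independent of $y$**.

**Lemma 7.** *Every local solution of $D_xD_y\phi=f_u\phi$ has order at most one.*

Suppose $\phi$ has order $n\ge2$, and set $\psi_k=\partial_kD_y\phi$. Eq. (2.1) gives

$$\psi_{k-1}+D_x\psi_k=f_u\phi_k\quad(k\geq1),\qquad \psi_k=D_y\phi_k+\sum_{j>k}\binom{j-1}kD_x^{\,j-1-k}(f_u)\,\phi_j. \tag{4.3}$$

By downward induction, every $\phi_k$ with $k\ge0$ is free of $u$ and the $q_j$. Together with the mirror statement, this gives

$$\phi=\phi^+(x,y,p_1,\dots,p_n)+\phi^-(x,y,q_1,\dots)+C(x,y)u .$$

The cases $k=n+1,\ n,\ n-1$ of Eq. (4.3) give

$$\phi_n=c(x),\qquad D_y\phi_{n-1}=0,\qquad D_y\phi_{n-2}=-nc\,D_xf_u-c'f_u. \tag{4.4}$$

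So Eq. (4.1) holds with $\mu=f_{xu}+\epsilon(x)f_u$, where $\epsilon=c'/(nc)$, and $f$ has exponents $a_i(x)$. Fixing the values of the $q_j$ in the equation for $\phi$, we find

$$D_x\partial_y\phi^++D_x\chi_f\phi^+-f_u\phi^++C_yp=\nu(x,y,u). \tag{4.5}$$

Here $\nu$ is a combination, with coefficients depending on $x$ and $y$, of $1$, $u$, $uf_u$ and the $\partial_y^i\partial_u^jf$.

Let $\kappa_i$ have degree $d$ in $u$. The coefficient of $u^{d+n}e^{a_iu}$ on the left of Eq. (4.5) is a nonzero multiple of $(a_i')^n$. On the right it is zero. So the exponents are constant.

Next, $f^0$ is independent of $u$. This is clear if Eq. (2.2) holds, or if $\beta\ne0$ in Eqs. (4.2). Two cases remain.

- If $\alpha=\beta=0$, then $f_{uu}=\gamma_y$. The $u^2$ term in the second of Eqs. (4.2) gives $\gamma=0$, which is impossible.
- If $\beta=0\ne\alpha$, the exponential terms in that equation give $\gamma=\epsilon\alpha$. Then $\gamma_y=0$, and the first equation gives $f^0_u=0$.

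Remove $f^0$ by a shift. The terms of Eq. (4.5) without exponentials now show that $\partial_y\phi^+$ is a function of $x$ and $y$. After modifying $\phi^-$, we may take $\phi^+$ independent of $y$.

Let $\mathcal W$ be the space of functions $g(x,u)$ for which

$$D_x\chi_g\phi^+-g_u\phi^+\quad\text{is a function of $x$ and $u$ alone.} \tag{4.6}$$

It is invariant under $\partial_u$ and contains each $f(x,y_0;u)$. So for each exponent $a_i$ it contains some $\alpha_i(x)e^{a_iu}\neq0$. Choose one of these, and normalize it to $e^u$ by an affine change of $u$.

Use the coordinates $p,t_j$ and put $H=\partial\phi^+/\partial p$. After adding a function of $x$ to $\phi^+$, condition (4.6) for $e^u$ says that $\phi^+=(D_x+p)H$. Applying $\chi_{e^u}$ gives $D_x(e^{2u}\,\partial H/\partial p)=0$. Hence $H\in\mathcal B$, and $H$ depends on some $t_j$ because $n\ge2$.

Suppose some $g\in\mathcal W$ met the hypotheses of Lemma 1. Then $\chi_g\phi^+=(D_x+p)\chi_gH+gH$ would have degree at least one in $p$, and $D_x\chi_g\phi^+$ would have degree at least two. But $g_u\phi^+$ has degree at most one, contradicting (4.6).

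So the terms of $f(x,y_0;u)$ with exponent $a_i$ are constant multiples of $\alpha_i(x)e^{a_iu}$, and $2a_j/a_i$ is a negative integer for all $i\neq j$. This is the excluded form (1.4). ∎

To apply the lemma, let $A,B$ be local, and let $\Lambda\equiv D_yA-D_xB$. Off the equation, the divergence $D_yA-D_xB$ equals $\Lambda+\phi\,(u_{xy}-f)$ up to another divergence, where

$$\phi=\sum_{j\ge1}(-D_x)^{j-1}A_{p_j}-\sum_{j\ge1}(-D_y)^{j-1}B_{q_j}.$$

Taking the variational derivative$^{15}$ gives $D_xD_y\phi-f_u\phi=-\delta\Lambda/\delta u$ on the equation.

For a conservation law, $\Lambda=0$. If it has type $(n,n')$ with $n\ge2$ and $\partial_n^2A\ne0$, then $\phi$ has order $2n-1$, which Lemma 7 forbids. The reduction of Section II, which here just subtracts exact forms, therefore brings every local conservation law to type $(1,1)$.

Then $A_{pp}=\xi(x)$ and $B_{qq}=\eta(y)$, by Eq. (2.3) and Lemma 2. One more subtraction gives

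$$\omega=\big(\tfrac12\xi p^2+gp+A_0\big)dx+\big(\tfrac12\eta q^2+B_0\big)dy, \tag{4.7}$$

with $g,A_0,B_0$ functions of $x,y,u$. This form is conserved when $g_u=0$, $\partial_uA_0=\eta f$, $\partial_uB_0=\xi f+g_y$ and $gf+\partial_yA_0=\partial_xB_0$. These conditions can be met exactly when

$$\partial_x(\xi f)-\partial_y(\eta f)+g_{xy}=gf_u. \tag{4.8}$$

Thus $\omega$ is the Noether current of the point symmetry with characteristic $\xi p-\eta q+g(x,y)$. If $\xi=\eta=0$, then $g=0$ and $\omega$ is exact.

Take currents $\omega^i=A^idx+B^idy$ with linearly independent pairs $(\xi^i,\eta^i)$. We call $dw^i=\omega^i$ a *Noether covering*. On it we put

$$\zeta_i=\partial/\partial w^i,\qquad P^{(r)}=\sum_i\frac{d^r\xi^i}{dx^r}\,\zeta_i,\qquad Q^{(r)}=\sum_i\frac{d^r\eta^i}{dy^r}\,\zeta_i,\qquad P=P^{(0)},\quad Q=Q^{(0)}.$$

Let $\mathcal X$ and $\mathcal Y$ be the spans of the values of $P$ and of $Q$. Independence means that $\mathcal X+\mathcal Y$ contains every $\zeta_i$. Near a generic point, each member of $\mathcal X$ is a combination of the $P^{(r)}$ with coefficients depending on $x$.

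A Noether covering is irreducible. Indeed, a first integral depends only on $x,y,u,w$. It is annihilated by $P$ and $Q$, hence by all the $P^{(r)}$ and $Q^{(r)}$, and so it is constant.

**Proposition 8.** *Every conservation law $\Omega=A\,dx+B\,dy$ on a Noether covering is the sum of an exact form and a local conservation law.*

We use induction on $n+n'$, where $(n,n')$ is the type of $\Omega$. The first step is to make every $\zeta_i\Omega$ exact.

If $n\ge2$, then $\partial_n^2A$ is a function of $x$, by Lemma 2. So each $\zeta_i\Omega$ reduces to a lower type, and by induction it is exact plus local. We adjoin potentials for those local terms, which makes every $\zeta_i\Omega$ exact. The case $n'\ge2$ is the mirror image.

In type $(1,1)$, two $p$-derivatives of $\nabla_yA=\nabla_xB$ give $\nabla_yA_{pp}=PB$. Since $\nabla_x\zeta_iB=\nabla_y\zeta_iA$, repeated application of $\nabla_x$ puts every $P^{(r)}B$ in the image of $\nabla_y$. So for $\zeta\in\mathcal X$, the law $\zeta\Omega$ is equivalent to one with no $dy$ component. By Lemma 2 it is exact. The same holds for $\zeta\in\mathcal Y$.

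In all cases we now have $\zeta_i\Omega=dh^{(i)}$, and the differences $\zeta_ih^{(j)}-\zeta_jh^{(i)}$ are constant. The Poincaré lemma in the variables $w$ gives

$$\Omega=dh+\sum c_{ij}w^i\omega^j+\theta,\qquad c_{ij}=-c_{ji}\ \text{constant},\qquad \theta=\theta_1dx+\theta_2dy\ \text{local}. \tag{4.9}$$

It remains to show that $c_{ij}=0$.

Conservation of $\Omega$ means $D_y\theta_1-D_x\theta_2=\Lambda$, with $\Lambda=2\sum c_{ij}A^iB^j$. The associated local function $\phi$ satisfies

$$D_xD_y\phi-f_u\phi=\Lambda_{pp}\,p_2+(\text{terms free of }p_2,p_3,\dots).$$

Here $\Lambda_{pp}=\nabla_y\sigma$, with $\sigma=2\sum c_{ij}\xi^iw^j$. So Eq. (4.3) is unchanged for $k\ge3$, and for $k=2$ it gains $\Lambda_{pp}$ on the right.

It follows that $D_y\phi_1-\Lambda_{pp}$ is free of the $q_j$. Then so is $\phi_1$, and $D_y\phi_1$ is affine in $q$. The coefficient of $q^2$ gives $\sum c_{ij}\xi^i(x)\eta^j(y)=0$. Thus the skew form $c$ pairs $\mathcal X$ and $\mathcal Y$ to zero, and $\Lambda_{pp}$ depends only on $x,y,u$.

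Suppose $c\ne0$. By symmetry we may take it nonzero on $\mathcal X$. The forms $c(\zeta,\cdot)$, $\zeta\in\mathcal X$, then supply two solutions of Eq. (4.8) with $\eta=0$ and linearly independent $\xi$'s.

For each of these, $\partial_x(\xi f_u)=gf_{uu}$. Eliminating $f_{xu}$ gives $f_{uu}=a(x,y)f_u$, and substituting back gives $a_x=0$. If $a$ were constant, we could shift $u$ so that $f=ke^{au}$. Eq. (4.8) would give $g_{xy}=0$ and $\partial_x\{\xi\,(\log k)_{xy}\}=0$ for both $\xi$'s, making the equation Liouville's. So $a$ really depends on $y$.

Now let $n$ be the order of $\phi$.

- If $n\ge3$, Eq. (4.4) still holds, apart from the term $\Lambda_{pp}$ added to its last equation when $n=3$. This gives an equation of the form (4.1), so $a$ is independent of $y$.
- If $n\le2$, the modified Eq. (4.3) gives $\nabla_y(\phi_1-\sigma)=0$. By Lemma 2, $\sigma$ is independent of $w$, so $c$ vanishes on $\mathcal X$.

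Both are contradictions. Hence $c=0$ and $\Omega=dh+\theta$.

Finally, if $w^i$ is one of the potentials adjoined during the proof, then $\zeta_ih$ is constant. Such linear terms in $h$ only add local conservation laws, so the conclusion holds on the original covering. ∎

Part (a) of the Theorem now follows by induction on the rank $m$. By Proposition 6 there is a gauge symmetry, which we straighten to $\partial/\partial w^m$. The remaining variables form an irreducible covering, which by induction is a Noether covering. On it, $dw^m$ is a conservation law.

By Proposition 8, subtracting a function from $w^m$ makes $dw^m$ a current of the form (4.7). Irreducibility ensures that it is independent of the earlier currents. ∎

## V. Lax Pairs, Bäcklund Transformations, and the Robinson-Trautman Equation

A matrix zero-curvature representation $\Gamma$ defines the covering $d\Psi=\Gamma\Psi$, with $\Psi$ an invertible matrix. Restrict to an irreducible piece, and use the coordinates given by part (a). The matrices $N_i=\Psi^{-1}\zeta_i\Psi$ are first integrals, so they are constant. They commute because the $\zeta_i$ do. Thus $\Psi=\Psi_0\exp(\sum w^iN_i)$ with $\Psi_0$ local, and $\Psi_0$ is the gauge transformation required in part (b).

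For part (c), we work on a Noether covering. Suppose first that $v$ has order $n\ge1$. The coefficient of $p_{n+1}$ in the equation for $v$ gives $\nabla_yv_n=0$, so $v_n=c(x)\neq0$. Then $\nabla_yv$ has order less than $n$. If $n\ge2$, this makes $\nabla_x\nabla_yv$ affine in $p_n$, contradicting $\tilde f_{vv}\ne0$.

If $n=1$, write $v=cp+v^0$ and $\Theta=\nabla_yv=cf+\nabla_yv^0$. Now $\nabla_x\Theta$ is quadratic in $p$. So $\tilde f=\frac12\tilde kv^2+\tilde bv+\tilde c$, with coefficients depending on $x,y$ and $\tilde k\neq0$. Comparing powers of $p$ gives

$$P\Theta=c^2\tilde k,\qquad \Big(\partial_u+\sum g^i\zeta_i\Big)\Theta=c(\tilde kv^0+\tilde b).$$

Applying $P$ to the second equation yields $Pv^0=0$. Then $P\Theta=\nabla_yPv^0=0$, contradicting the first.

Hence, using the mirror argument too, $v=v(x,y,u,w)$. The coefficient of $p^2$ now gives $\nabla_yPv=0$. For every $r$,

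$$\nabla_x\nabla_yP^{(r)}v=\nabla_yP^{(r+1)}v+\tilde f_v\,P^{(r)}v .$$

If $\nabla_yP^{(r)}v=0$, then $P^{(r)}v=c_r(x)$ and $\nabla_yP^{(r+1)}v=-c_r\tilde f_v$. Applying $P^{(r)}$ to this last equation gives $c_r^2\tilde f_{vv}=0$. By induction every $P^{(r)}v$ vanishes, and likewise every $Q^{(r)}v$.

So $v$ is independent of $w$. The coefficients of $p$, $q$ and $pq$ then show that $v_u$ is constant. This completes the proof of the Theorem. ∎

We finally return to Eq. (1.3). For $f=ke^{au}+c$ with $a$ constant, the vanishing of $(\log k)_{xy}+ac$ is preserved by our substitutions. It holds for Liouville's equation and fails for Eq. (1.3), which is therefore not classical.

Eq. (4.8) reduces to $g_{xy}=0$ together with

$$-2g=\xi'-\eta'+\frac{\xi-\eta}{x+y}.$$

Eliminating $g$ gives $2(\xi-\eta)=(x+y)(\xi'-\eta')$. Applying $\partial_x\partial_y$ shows that $\xi''=\eta''$ is constant. Substituting back, we find $\xi=\rho(x)$ and $\eta=\rho(-y)$, where $\rho$ is any polynomial of degree at most two. The corresponding currents are

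$$\omega_\rho=\Big(\tfrac12\xi p^2+gp-\tfrac12\eta f\Big)dx+\Big(\tfrac12\eta q^2-\tfrac12\xi f+g_yu\Big)dy,\qquad g=\tfrac34(\eta'-\xi'). \tag{5.1}$$

They belong to the $\mathbf{sl}(2)$ of point symmetries of the equation.$^{16}$ The potentials of these three currents form the **largest irreducible covering of finite rank** of the type III Robinson-Trautman equation. Every other one is obtained by selecting linear combinations of them.

This settles, in the negative, the program of Refs. 4 and 5 for finitely many pseudopotentials. The obstruction is not peculiar to $K_2$ or to a first-order ansatz. No finite-dimensional representation of any prolongation algebra, including the affine one proposed in Ref. 7, can supply a non-abelian Lax pair for Eq. (1.3).

Our argument does not cover infinitely many pseudopotentials, since Eq. (3.1) and Lemma 2 both use finiteness of the rank. Nor does it treat transformations whose new independent variables depend on the solution. Any solution-generating use of $K_2$ must be sought in those settings.
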